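\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Int}{int}

\title{A Short Proof of Hausdorff Continuity of the Region of Attraction
Boundary Under Parameter Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a family of vector fields, on Euclidean space or on a compact
manifold, has a stable hyperbolic equilibrium point. Fisher and Hiskens proved,
under Morse-Smale assumptions along the boundary of its region of attraction,
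that this boundary is the union of the stable manifolds of the critical
elements on it, that the decomposition survives small changes of parameter,
and that the boundary moves continuously. We give a short proof of their
theorem. A first exit argument replaces their construction of parameter
dependent disk families, and the choice of an unstable manifold with minimal
closure replaces their analysis of heteroclinic sequences. Equilibria and
periodic orbits are treated together, as are fixed and varying parameters.
On compact manifolds the same lemma also shows that assumptions are needed at
only one parameter value. The consequences for disturbance recovery are derived
as well.
\end{abstract}

\section{Introduction}

An engineered system recovers from a disturbance when the state in which the
disturbance leaves it belongs to the region of attraction (RoA) of its
operating point. Both that state and the RoA depend on parameters. Numerical
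methods for finding the parameter values that permit recovery search for values
at which the state lies on the RoA boundary, and they are justified only if
this boundary does not jump as the parameters change.

Chiang, Hirsch, and Wu \cite{CHW} described the RoA boundary of a fixed vector
field as a union of stable manifolds. Their argument depends on a dimension
inequality that fails for periodic orbits \cite{FH21}. Fisher and Hiskens
\cite{FH22} proved the decomposition under an assumption on the nonwandering
set. Their main theorem extends it to families of vector fields and yields
continuity of the boundary. A sequel \cite{FH23} relaxes one of the
assumptions, and later applications build on these results \cite{F25,Wu26}.
We know of no shorter proof than the one in \cite{FH22}.

The central claim, in \cite{CHW}, in \cite{FH22}, and here, is that the unstable
manifold of each critical element on the boundary enters the RoA. The proof in
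\cite{FH22} has two parts. The local part, which occupies two appendices,
fills a neighborhood of the critical element with a family of disks and
controls that family under perturbation. The global part counts dimensions,
proves that transversal connections are transitive, excludes homoclinic orbits
and cycles, and then argues backwards along a heteroclinic sequence.

We need none of these steps. For the local part, we follow orbits that start
near the critical element until they first leave a fixed neighborhood, and take
a limit of the exit points (Lemma~\ref{lem:exit}). Letting the parameter vary
costs nothing in this argument. For the global part, we compare the
\emph{closures} of the unstable manifolds by inclusion. This relation is
automatically transitive, and a minimal counterexample immediately produces a
forbidden nonwandering point (Lemma~\ref{lem:min}). The only results of
hyperbolic theory that we use are the stable manifold theorem and the
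Inclination Lemma. Both are also used in \cite{FH22}, and we need only the
$C^0$ content of the second.

The ingredients have classical sources. The exit argument is that of the
Butler-McGehee lemma of persistence theory \cite{FW}; see \cite{HSZ} for its use
with perturbed systems. Ordering critical elements through their unstable
manifolds, and obtaining nonwandering points from cycles, go back to Smale
\cite{Sm} and Palis \cite{Pa}. A $C^0$ form of the Inclination Lemma was already
applied to RoA boundaries in \cite{CHW}. Our contribution is the combination of
these ideas in Lemma~\ref{lem:min}, and the resulting proof.

Section~\ref{sec:defs} fixes notation and states the background results.
Section~\ref{sec:ex} shows by example what must be ruled out.
Section~\ref{sec:results} states the theorems, Section~\ref{sec:proof} proves
them, and Section~\ref{sec:cor} proves the corollaries.
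Section~\ref{sec:conc} concludes.

\section{Notation and Definitions}\label{sec:defs}

Throughout, $M$ is $\R^n$ or a compact Riemannian manifold without boundary,
and $J$ is a metric space of parameters. Let $\{V_p\}_{p\in J}$ be a family of
complete $C^1$ vector fields on $M$ that is continuous in the weak $C^1$
topology, the topology of $C^1$ convergence on compact sets. The flow
$\phi^p_t(x)$ of $V_p$ is then jointly continuous in $(t,x,p)$. For
$Z\subset M\times J$ write $Z_p=\{x:(x,p)\in Z\}$. We call $Z$ invariant if
$\phi^p_t(Z_p)=Z_p$ for all $t$ and $p$. Closures, complements, and boundaries
of invariant sets are invariant.

A \emph{critical element} is an equilibrium point or a periodic orbit. If $X$
is a hyperbolic critical element, $W^s(X)$ and $W^u(X)$ are the sets of points
whose orbits converge to $X$ in forward and backward time, respectively. They
are invariant immersed $C^1$ submanifolds. A point is \emph{nonwandering} for
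$V_p$ if each of its neighborhoods $O$ meets $\phi^p_t(O)$ for arbitrarily large
$t$. The set of such points is $\Omega(V_p)$, and it contains all
$\omega$-limit sets.

Let $X^s_p$ be a stable hyperbolic equilibrium point of $V_p$ that depends
continuously on $p$. Define
\[
A=\{(x,p):x\in W^s(X^s_p)\},\qquad \Sigma=\partial A\subset M\times J .
\]
Thus $A_p$ is the RoA at the parameter value $p$. The symbol $\partial A_p$
always means the boundary of $A_p$ in $M$. It must be distinguished from the
slice $\Sigma_p$.

For closed sets $F_m\subset M$, the set $\liminf F_m$ consists of the limits of
sequences $x_m\in F_m$, and $\limsup F_m$ consists of their subsequential
limits. For nonempty closed subsets of a compact metric space, the condition
\begin{equation}\label{eq:conv}
\limsup F_m\subset F\subset\liminf F_m
\end{equation}
is equivalent to convergence in the Hausdorff metric \cite[Section~28]{Ha}.
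In $\R^n$, condition \eqref{eq:conv} is therefore equivalent to Hausdorff
convergence of $F_m\cup\{\infty\}$ to $F\cup\{\infty\}$ in the one-point
compactification. This is called Chabauty convergence.

We use two textbook facts. The first is the stable manifold theorem with
continuous dependence on the vector field; see \cite[Chapters~2 and~3]{PdM} and
\cite[Chapter~5]{Sh}.

\begin{fact}\label{fact:smt}
Let $X_q$ be a hyperbolic critical element of $V_q$. There are a compact
neighborhood $Q$ of $X_q$ and, for all $p$ in a neighborhood of $q$, hyperbolic
critical elements $X_p\subset\Int Q$ of $V_p$, varying continuously with $p$,
with the following properties.
\begin{enumerate}
\item[(a)] A point whose forward orbit under $V_p$ stays in $Q$ lies in
$W^s(X_p)$. A point whose backward orbit stays in $Q$ lies in $W^u(X_p)$.
\item[(b)] If $p_m\to p$, then each point of $W^s(X_p)$ is a limit of points
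$x_m\in W^s(X_{p_m})$. The same holds for $W^u$.
\end{enumerate}
\end{fact}

Part (b) is the continuity of the local manifolds, transported by the flow for
a finite time. We call $X_p$ the continuation of $X_q$. By (a), the continuation
of $X^s_q$ is $X^s_p$ for $p$ near $q$.

The second fact is the Inclination Lemma \cite{Pa}, \cite[Chapter~2]{PdM}, in
the following weak form for flows.

\begin{fact}\label{fact:incl}
Let $X$ be a hyperbolic critical element of a complete $C^1$ vector field with
flow $\phi$. If an immersed $C^1$ submanifold $S$ has a point of transversal
intersection with $W^s(X)$, then
\[
\overline{W^u(X)}\ \subset\ \omega(S):=\bigcap_{T>0}\
\overline{\bigcup_{t\ge T}\phi_t(S)} .
\]
\end{fact}

For completeness we recall how this follows from the usual statement for maps.
That statement concerns a hyperbolic fixed point $z$ of a local $C^1$
diffeomorphism $f$, and a disk $D$ of dimension $\dim W^u(z)$ that crosses
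$W^s_{\rm loc}(z)$ transversally. It says that, for large $m$, $f^m(D)$ contains
disks arbitrarily $C^1$-close to $W^u_{\rm loc}(z)$. Choose a small disk
$D\subset S$ whose tangent space at the intersection point is complementary to
that of $W^s(X)$, and flow it close to $X$. If $X$ is an equilibrium point, take
$f=\phi_1$. If $X$ is periodic, slide $D$ along orbits into a cross section and
take $f$ to be the return map. Sliding preserves transversality because the
vector field is tangent to $W^s(X)$. In both cases
$W^u_{\rm loc}(z)\subset\omega(S)$. Since $\omega(S)$ is closed and invariant,
it contains $\overline{W^u(X)}$.

\section{Motivating Example}\label{sec:ex}

The slice $\Sigma_p$ can be larger than $\partial A_p$, as was pointed out in
\cite[Section~3]{FH22}. Here is an elementary instance.

\begin{example}
On $M=\R$, with $p\in\R$, let
\[
V_p(x)=-x\,\frac{(x^2-1)^2+p^2}{1+x^4},\qquad X^s_p=0 .
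\]
Then $A_p=\R$ for $p\ne0$, while $A_0=(-1,1)$. So $\partial A_0=\{-1,1\}$,
whereas $\Sigma_0=\{x:|x|\ge1\}$. A system left in the state $x=2$ recovers for
every $p\neq0$ and fails to recover for $p=0$, although this state never lies
on $\partial A_p$. The assumptions below exclude this family, because the
equilibria $\pm1$ of $V_0$ are not hyperbolic.
\end{example}

\section{Main Results}\label{sec:results}

\subsection{Fixed Vector Field}

\begin{definition}\label{def:ms}
A complete $C^1$ vector field $V$ is \emph{Morse-Smale along} a closed invariant
set $K$ if
\begin{enumerate}
\item[(i)] $\Omega(V)\cap K$ is a finite union of hyperbolic critical elements
$X^i$, $i\in I$;
\item[(ii)] every forward orbit in $K$ is bounded;
\item[(iii)] $W^u(X^i)$ and $W^s(X^j)$ are transversal for all $i\ne j$ in $I$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:fixed}
Let $X^s$ be a stable hyperbolic equilibrium point of $V$. If $V$ is Morse-Smale
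along $\partial W^s(X^s)$, then $\partial W^s(X^s)=\bigcup_{i\in I}W^s(X^i)$.
\end{theorem}

This contains the theorem of \cite[Section~4.1]{FH22}. It is the case of
Theorem~\ref{thm:main} in which $J$ is a single point.

\subsection{Parameter Dependent Vector Field}

Fix $p_0\in J$.

\begin{assumption}\label{as:ms}
$V_{p_0}$ is Morse-Smale along $\Sigma_{p_0}$.
\end{assumption}

Denote the critical elements in $\Sigma_{p_0}$ by $X^i_{p_0}$, $i\in I$, and
their continuations by $X^i_p$.

\begin{assumption}\label{as:near}
For all $p$ near $p_0$, $\Omega(V_p)\cap\Sigma_p=\bigcup_{i\in I}X^i_p$ and every
forward orbit of $V_p$ in $\Sigma_p$ is bounded.
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{as:ms} holds, and that either
Assumption~\ref{as:near} holds or $M$ is compact. Then $p_0$ has a neighborhood
$J'$ such that
\begin{equation}\label{eq:main}
\Sigma_p=\partial A_p=\bigcup_{i\in I}W^s(X^i_p)\qquad\text{for all }p\in J'.
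\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
The four assumptions of \cite[Section~4.2]{FH22} imply
Assumptions~\ref{as:ms} and~\ref{as:near}. Replacing $J$ by any subset of $J'$
preserves \eqref{eq:main}, because the new slice $\Sigma_p$ lies between
$\partial A_p$ and the old one. So for all sufficiently small $J$ we have, in
the notation of \cite{FH22},
\[
\partial W^s(X^s_J)=\bigsqcup_{p\in J}\partial W^s(X^s_p)
=\bigcup_{i\in I}W^s(X^i_J),
\]
which is the main theorem of that paper. The fact that
Assumption~\ref{as:near} can be omitted for compact $M$ is due to \cite{FH23}.
\end{remark}

\begin{corollary}\label{cor:cont}
Under the hypotheses of Theorem~\ref{thm:main}, the family
$\{\partial A_p\}_{p\in J'}$ is Chabauty continuous if $M=\R^n$, and Hausdorff
continuous if $M$ is compact.
\end{corollary}

Recall that a vector field on a compact manifold is Morse-Smale if its
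nonwandering set is a finite union of hyperbolic critical elements whose stable
and unstable manifolds all meet transversally.

\begin{corollary}\label{cor:ms}
If $M$ is compact and $V_{p_0}$ is Morse-Smale, then $\partial A_p$ is Hausdorff
continuous on a neighborhood of $p_0$.
\end{corollary}

\subsection{Disturbance Recovery}

Shrink $J$ so that \eqref{eq:main} holds for all $p\in J$. Let $y_p\in M$ be an
initial condition that depends continuously on $p$. Define the recovery set and
the set of boundary parameter values by
\[
R=\{p:y_p\in A_p\},\qquad C=\{p:y_p\in\partial A_p\}.
\]
For $p\in C$, \eqref{eq:main} places $y_p$ in the stable manifold of exactly one
of the $X^i_p$, called the controlling critical element. For a compact set
$N\subset M$, let $\tau_N(p)\in[0,\infty]$ be the Lebesgue measure of
$\{t\ge0:\phi^p_t(y_p)\in N\}$. The next statement covers the applications in
\cite[Section~4.3]{FH22}.

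\begin{corollary}\label{cor:rec}
In this setting the following hold.
\begin{enumerate}
\item[(a)] $\partial R\subset C$.
\item[(b)] Suppose that $J$ is compact, that any two of its points are joined by
a path whose length is their distance, and that $p_1\in R\ne J$. Then $C$ has
points nearest to $p_1$, and they are exactly the points of $\partial R$ nearest
to $p_1$.
\item[(c)] If $p\in C$ and its controlling critical element lies in $\Int N$,
then $\tau_N(p)=\infty$ and $\tau_N$ is continuous at $p$.
\item[(d)] If $p\in R$, $X^s_p\notin N$, and $\partial N$ is a hypersurface
transversal to the forward orbit of $y_p$, then $\tau_N(p)<\infty$ and $\tau_N$
is continuous at $p$.
\end{enumerate}
\end{corollary}

\section{Proof of Theorems~\ref{thm:fixed} and~\ref{thm:main}}\label{sec:proof}

We begin with the local step, a Butler-McGehee lemma with parameters.

\begin{lemma}\label{lem:exit}
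Let $X_q$ be a hyperbolic critical element of $V_q$, with continuation $X_p$.
Let $Z\subset M\times J$ be invariant, with $Z_p\cap W^s(X_p)=\emptyset$ for all
$p$ near $q$. If $L=(\overline Z)_q$ meets $W^s(X_q)$, then $L$ meets
$W^u(X_q)\setminus X_q$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exit}]
Being closed and invariant, $L$ contains a point $x\in X_q$. Choose
$(x_m,p_m)\in Z$ converging to $(x,q)$, and take $Q$ from Fact~\ref{fact:smt}.
For large $m$, the point $x_m$ lies in $\Int Q$ but not in $W^s(X_{p_m})$, so
its forward orbit leaves $Q$ by Fact~\ref{fact:smt}(a). Let $t_m$ be the first
time at which it reaches $\partial Q$, and put $z_m=\phi^{p_m}_{t_m}(x_m)$.
Along a subsequence, $z_m\to z\in\partial Q$. Then $z\in L$ and $z\notin X_q$.

We have $t_m\to\infty$, since a finite limit point $t$ of this sequence would
give $z=\phi^q_t(x)\in X_q$. Hence, for each $t\geq0$,
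$\phi^{p_m}_{-t}(z_m)\in Q$ for large $m$, and in the limit
$\phi^q_{-t}(z)\in Q$. By Fact~\ref{fact:smt}(a), $z\in W^u(X_q)$.
\end{proof}

As a first consequence, $A$ is open. Indeed, apply Lemma~\ref{lem:exit} to
$X^s_q$ and the complement $Z$ of $A$. Since $W^u(X^s_q)=X^s_q$, the set
$(\overline Z)_q$ cannot meet $A_q$, for any $q$. It follows that
\begin{equation}\label{eq:easy}
\Sigma=\overline A\setminus A,\qquad
\partial A_p=\overline{A_p}\setminus A_p\subset\Sigma_p .
\end{equation}

Next we record the three uses of the Inclination Lemma.

\begin{lemma}\label{lem:incl}
Let $X$ and $Y$ be hyperbolic critical elements of $V_p$.
\begin{enumerate}
\item[(a)] If $W^u(Y)$ meets $W^s(X)$ transversally at some point, then
$\overline{W^u(X)}\subset\overline{W^u(Y)}$.
\item[(b)] Every point of $W^s(X)\cap\overline{W^u(X)}$ is nonwandering.
\item[(c)] If $W^u(X)$ meets $A_p$, then $W^s(X)\subset\overline{A_p}$.
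\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:incl}]
Part (a) is Fact~\ref{fact:incl} for the invariant manifold $S=W^u(Y)$. Now let
$O$ be any open neighborhood of a point $x\in W^s(X)$. An open set is transversal
to every submanifold, so Fact~\ref{fact:incl} applies with $S=O$. Thus any open
set $G$ that meets $\overline{W^u(X)}$ also meets $\phi^p_t(O)$ for arbitrarily
large $t$. For (b), take $G=O$. For (c), take $G=A_p$; by invariance of $A_p$,
$O$ itself meets $A_p$.
\end{proof}

From now on Assumption~\ref{as:ms} is in force. Shrink $J$ to an open
neighborhood of $p_0$ on which Fact~\ref{fact:smt} applies to every $X^i_{p_0}$
and $X^i_p\ne X^s_p$. Then $A_p$ is disjoint from each $W^s(X^i_p)$. Abbreviate
\[
X^i=X^i_{p_0},\qquad U_i=\overline{W^u(X^i)} .
\]
A point of $\Sigma_{p_0}$ has a bounded forward orbit, so its $\omega$-limit set
is a nonempty connected subset of $\Omega(V_{p_0})\cap\Sigma_{p_0}$. It therefore
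lies in a single $X^i$. This proves
\begin{equation}\label{eq:cover}
\Sigma_p\subset\bigcup_{i\in I}W^s(X^i_p)
\end{equation}
for $p=p_0$. Under Assumption~\ref{as:near}, the same reasoning proves
\eqref{eq:cover} for all $p$ near $p_0$.

The following lemma is the whole global step. The case to keep in mind is
$Z=A$.

\begin{lemma}\label{lem:min}
Let $Z\subset\overline A$ be invariant, with $Z_p\cap W^s(X^i_p)=\emptyset$ for
all $i$ and $p$, and let $L=(\overline Z)_{p_0}$. If $L$ meets $W^s(X^i)$, then
$L\cap U_i$ meets $A_{p_0}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:min}]
Suppose not. Among the finitely many indices for which the statement fails,
choose $i$ with $U_i$ minimal under inclusion. Lemma~\ref{lem:exit} gives a point
\[
z\in L\cap\bigl(W^u(X^i)\setminus X^i\bigr).
\]
By the choice of $i$, $z\notin A_{p_0}$. Since $L\subset(\overline A)_{p_0}$, it
follows that $z\in\Sigma_{p_0}$. By \eqref{eq:cover}, $z\in W^s(X^j)$ for some
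$j$.

Now $U_j\subset U_i$. This is trivial if $j=i$, and otherwise it follows from
transversality and Lemma~\ref{lem:incl}(a). So the statement fails for $j$ as
well, and minimality forces $U_j=U_i$. Then $z\in W^s(X^j)\cap U_j$, so $z$ is
nonwandering by Lemma~\ref{lem:incl}(b). By Assumption~\ref{as:ms}, $z$ lies on
a critical element. But the only critical element that meets $W^u(X^i)$ is
$X^i$, and $z\notin X^i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:min} with $Z=A$. Here $L\supset\Sigma_{p_0}$ contains every
$X^i$, so every $U_i$ meets $A_{p_0}$. As $A_{p_0}$ is open, every $W^u(X^i)$
meets $A_{p_0}$. As $A$ is open and $I$ is finite, Fact~\ref{fact:smt}(b) shows
that $W^u(X^i_p)$ meets $A_p$ for all $i$ and all $p$ near $p_0$. For these $p$,
Lemma~\ref{lem:incl}(c) and \eqref{eq:easy} give
\[
\bigcup_{i\in I}W^s(X^i_p)\ \subset\ \overline{A_p}\setminus A_p
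\ =\ \partial A_p\ \subset\ \Sigma_p .
\]
The reverse inclusion is \eqref{eq:cover}. This completes the proof under
Assumption~\ref{as:near}, and hence the proof of the theorem of \cite{FH22}.

If instead $M$ is compact, it remains to prove \eqref{eq:cover} for $p$ near
$p_0$. Apply Lemma~\ref{lem:min} to the invariant set
\[
Z=\Bigl\{(x,p)\in\Sigma: x\notin\bigcup_{i\in I}W^s(X^i_p)\Bigr\}.
\]
Now $L\subset\Sigma_{p_0}$ is disjoint from $A_{p_0}$, so by the lemma $L$ meets
no $W^s(X^i)$. By \eqref{eq:cover} at $p_0$, $L$ is empty. Since $M$ is compact,
$Z_p$ is empty for all $p$ near $p_0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take $J=\{p_0\}$. Then $\Sigma_{p_0}=\partial W^s(X^s)$, and
Assumption~\ref{as:near} is part of Assumption~\ref{as:ms}. Apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Proofs of the Corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
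If $I$ is empty, so are all the boundaries, and there is nothing to prove.
Otherwise let $p_m\to p$ in $J'$. Since $\Sigma$ is closed,
$\limsup\Sigma_{p_m}\subset\Sigma_p$. By \eqref{eq:main} and
Fact~\ref{fact:smt}(b), $\Sigma_p\subset\liminf\Sigma_{p_m}$. As these slices
equal the RoA boundaries, this is \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ms}]
A Morse-Smale vector field on a compact manifold satisfies
Definition~\ref{def:ms} for every closed invariant set. So
Assumption~\ref{as:ms} holds, and Corollary~\ref{cor:cont} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rec}]
By \eqref{eq:main}, $R$ and $C$ are the preimages of $A$ and $\partial A$ under
the continuous map $p\mapsto(y_p,p)$. Hence $C$ is closed and contains
$\partial R$, which proves (a).

For (b), every path from $p_1$ to a point outside $R$ meets
$\partial R\subset C$. So $C$ is nonempty and compact, and has points nearest to
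$p_1$. Let $p^*$ be any of them. Since $p^*\notin R$, a shortest path from $p_1$
to $p^*$ meets $\partial R$. It can do so only at $p^*$, because its other points
are closer to $p_1$. Thus $p^*\in\partial R$, and (b) follows from (a).

For (c) and (d), let $p_m\to p$. Let $g_m$ and $g$ be the indicator functions of
the sets of times that define $\tau_N(p_m)$ and $\tau_N(p)$. Then
$g_m(t)\to g(t)$ whenever $\phi^p_t(y_p)\notin\partial N$. In case (c) this gives
$g_m(t)\to g(t)=1$ for all large $t$. So $\tau_N(p)=\infty$, and
$\tau_N(p_m)\to\infty$ by Fatou's lemma.

In case (d) the times at which the orbit meets $\partial N$ are isolated, so
$g_m\to g$ almost everywhere. A quadratic Lyapunov function for the
linearization at $X^s_p$ provides, in a chart, a small solid ellipsoid $E$ about
$X^s_p$ that is disjoint from $N$ and on whose boundary $V_p$ points strictly
inward. Choose $T$ with $\phi^p_T(y_p)\in\Int E$. Both properties persist at
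$p_m$ for large $m$, so $g$ and these $g_m$ vanish on $[T,\infty)$. Dominated
convergence gives $\tau_N(p_m)\to\tau_N(p)\le T$.
\end{proof}

\section{Conclusion}\label{sec:conc}

The decomposition of the RoA boundary, its persistence, and its continuity
follow from one exit argument and one minimal choice. Applied to the RoA,
Lemma~\ref{lem:min} shows that the unstable manifold of each critical element on
the boundary enters the RoA. Applied to the boundary orbits that converge to none
of the continued critical elements, it shows that on a compact manifold there are
no such orbits for nearby parameter values. In particular, the Morse-Smale case
does not require the theorem of \cite{Pa} that Morse-Smale vector fields form an
open set. The assumption on the nonwandering set is used in
Lemma~\ref{lem:min}, and we do not address whether it can be weakened to the
original hypothesis of \cite{CHW} that every orbit on the boundary converges to
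a critical element.

\end{document}
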